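\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,times}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Scal{\mathcal{S}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\Crit{\mathrm{Crit}}

\begin{document}

\begin{center}
{\bf\LARGE Algebraic approximation of\\[1mm] holomorphic submersions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
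We prove that for $q<n$, every holomorphic submersion from a neighborhood of a compact convex set in $\C^n$ to $\C^q$ is a uniform limit of polynomial maps having no critical points in $\C^n$. The same is true for targets covered by affine spaces. It follows that every projective manifold of dimension $q$ with such a cover is the image of $\C^{q+1}$ under a smooth morphism. We also find noncritical regular functions on all affine manifolds with a nontrivial additive action.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} submersion, noncritical polynomial, Runge approximation, affine modification

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32E30, 32Q56, 14R10, 14R20, 32M17
}
\end{quote}

\section{Introduction}\label{sec:intro}

This paper concerns the approximation of holomorphic maps without critical points by algebraic maps of the same kind. Background on holomorphic submersions and on algebraic Oka theory is available in \cite[Chapters 6 and 9]{Fbook} and \cite{Fsurvey}. An {\em algebraic submersion} is a morphism of complex algebraic manifolds whose differential is surjective at every point, that is, a smooth morphism. Our first result deals with Euclidean spaces.

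\begin{theorem}\label{th:main1}
Let $1\le q<n$, and let $f$ be a holomorphic submersion from a neighborhood of a compact convex set $K\subset\C^n$ to $\C^q$. For every $\epsilon>0$ there is a polynomial map $Q\colon\C^n\to\C^q$ such that
\[
	\sup_K|Q-f|<\epsilon \qquad\text{and}\qquad \mathrm{rank}\,dQ_z=q\ \ \text{for all } z\in\C^n .
\]
\end{theorem}

The point is that $Q$ is a polynomial. Approximation by {\em entire} submersions is a theorem of Forstneri\v c \cite[\S 3]{F2003}. It is the analytic basis of his extension of the Gunning--Narasimhan theorem \cite{GN} to Stein manifolds. His argument, in the form given in \cite[Theorem 2.1]{Fdivisors}, first approximates $f$ by a generic polynomial map $P$. The critical locus $\Sigma$ of $P$ has codimension at least two, and one removes it by precomposing $P$ with a Fatou--Bieberbach map $\C^n\to\C^n\setminus\Sigma$. The result is transcendental, since an injective polynomial self-map of $\C^n$ is surjective, and truncating its Taylor series will in general bring the critical points back. To our knowledge, it has remained open whether polynomial approximants exist. The condition $q<n$ is necessary, because a polynomial submersion $\C^n\to\C^n$ has constant Jacobian determinant.

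By \cite[Corollary 1.2]{Fdivisors}, every smooth closed complex hypersurface in $\C^n$ is the divisor of an entire function without critical points. Theorem \ref{th:main1} shows that the fibres of noncritical polynomials are locally just as general.

\begin{corollary}\label{cor:hypersurface}
Let $A$ be a smooth closed complex hypersurface in $\C^n$, $n\ge2$. There is a sequence of polynomials without critical points which converges, uniformly on compacts, to an entire function with divisor $A$.
\end{corollary}

We turn to other targets. As in \cite{F2004}, a connected quasi-projective manifold $\wh Y$ of dimension $q$ is of {\em class $\Acal_0$} if it is covered by Zariski open sets isomorphic to $\C^q$. A manifold of {\em class $\Acal$} is one of the form $Y=\wh Y\setminus Z$, where $\wh Y$ is of class $\Acal_0$ and $Z$ is a closed algebraic subvariety of codimension at least two. Class $\Acal_0$ contains the Grassmannians and other flag manifolds, the smooth projective toric varieties, and the smooth projective rational surfaces.

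\begin{theorem}\label{th:main2}
Let $Y$ be a manifold of class $\Acal$ and let $n>\dim Y$. Assume that there is an algebraic submersion $\C^{n-1}\to Y$. Then every holomorphic submersion $\C^n\to Y$ is a limit, uniformly on compacts, of algebraic submersions $\C^n\to Y$. The assumption is satisfied for every $n>\dim Y$ if $Y$ is of class $\Acal_0$.
\end{theorem}

For the last statement, compose a linear surjection $\C^{n-1}\to\C^{\dim Y}$ with the inclusion of an affine chart. To apply Theorem \ref{th:main2} to locally defined maps, we use the following case of the h-principle for holomorphic submersions.

\begin{theorem}\label{th:hprinciple}
{\rm (Forstneri\v c \cite{F2003,F2004})}
Let $Y$ be of class $\Acal$, let $n>\dim Y$, and let $K\subset\C^n$ be a compact polynomially convex set. Let $f\colon\C^n\to Y$ be a continuous map which is a holomorphic submersion near $K$. Assume that there is a continuous surjective complex vector bundle map $T\C^n\to f^*TY$ which equals $df$ near $K$. Then $f$ is a uniform limit on $K$ of holomorphic submersions $\C^n\to Y$.
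\end{theorem}

If $K$ is convex, or a finite disjoint union of convex sets, then every holomorphic submersion near $K$ has such continuous extensions. Indeed, the components of $K$ have contractible neighborhoods, and the bundle over $Y$ of linear surjections $\C^n\to T_yY$ has connected total space. Thus Theorem \ref{th:main1} follows from Theorems \ref{th:main2} and \ref{th:hprinciple}. So does the next corollary.

\begin{corollary}\label{cor:main}
Let $Y$ be a manifold of class $\Acal_0$ and of dimension $q$.
\begin{enumerate}
\item If $n>q$, then the approximating submersions $\C^n\to Y$ in Theorem \ref{th:hprinciple} can be chosen algebraic.
\item If $Y$ is compact, then there is a surjective algebraic submersion $\C^{q+1}\to Y$.
\end{enumerate}
\end{corollary}

To see (2), cover $Y$ by finitely many relatively compact open subsets $Y_j$ of affine charts. Choose closed polydiscs $K_j=D_j\times\overline{\mathbb D}^{\,q}\subset\C^{q+1}$, where the discs $D_j\subset\C$ are pairwise disjoint. Their union $K$ is polynomially convex. Let $f$ be a submersion near $K$ which maps the interior of $K_j$ onto a neighborhood of $\overline Y_j$. Every holomorphic map close enough to $f$ on $K$ is then surjective, and we apply (1).

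Surjective morphisms from affine spaces onto such manifolds, and onto more general ones, were constructed by Forstneri\v c \cite{Fsurj}, Arzhantsev \cite{Arzhantsev} and Kusakabe \cite{Kusakabe}. The morphisms $\C^q\to Y$ in \cite{Fsurj} and $\C^{q+1}\to Y$ in \cite{Kusakabe} have a regular point in every fibre, but they may also have critical points. In (2) there are no critical points at all. The dimension $q+1$ cannot be lowered in general: by the Riemann--Hurwitz formula, an algebraic submersion $\C\to\CP^1$ has degree one, so it omits a point.

\begin{example}\label{ex:punctured}
The target in \cite[Theorem 2.1]{Fdivisors} is $\C^q_*=\C^q\setminus\{0\}$. If $q\ge2$ and $n\ge q+2$, then the approximants in that theorem can be chosen polynomial. By Theorem \ref{th:main2}, it suffices to find a polynomial submersion $\C^{q+1}\to\C^q_*$. Put $a=1+x+x^2y$, $b=x+za$, and take
\[
	\C^3\times\C^{q-2}\ni(x,y,z,w)\longmapsto (a,b,w).
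\]
The form $da$ has no zeros, and $da\wedge db=x^2\,dy\wedge dx+a\,da\wedge dz$. Where $a=0$ we have $b=x\ne0$. Hence $(a,b)\neq(0,0)$ and $da\wedge db\ne0$ everywhere.
\end{example}

Our proof keeps the main idea of \cite{F2003,Fdivisors}, which is to remove the bad set $\Sigma$ of a generic algebraic approximant $P$ by precomposition. We replace the Fatou--Bieberbach map by a polynomial map $\phi\colon\C^n\to\C^n\setminus\Sigma$ which is close to the identity on a given polydisc (Theorem \ref{th:avoid}). This map has critical points. However, it sends all of them into one hyperplane $H$, and its differential at each of them has image $H$. We arrange beforehand that $P|_H$ is a submersion, and then $P\circ\phi$ is a submersion everywhere. The building blocks of $\phi$ are the maps
\[
	(x,t)\longmapsto (x,h(x)^2t).
\]
These are affine modifications in the sense of Kaliman and Zaidenberg \cite{KZ}. The effect of the square is already visible in Broughton's noncritical polynomial $x+x^2y$ \cite{Broughton}. To assemble the blocks we use the method of Anders\'en and Lempert \cite{Andersen,AL}, together with two devices of Kaliman and Kutzschebauch. One is the use of vector fields vanishing on projections of $\Sigma$ \cite{KK2008}, and the other is the description of brackets of volume preserving fields by differential forms \cite{KK2010}.

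One may ask for similar results with other affine manifolds as sources. There are obstructions. A compact Riemann surface of positive genus with one puncture has no regular function without critical points, although it has a noncritical holomorphic function of finite order \cite{FO}. We do not know how to characterize the affine manifolds which carry a noncritical regular function. A single modification of the above type gives the following sufficient condition.

\begin{theorem}\label{th:additive}
Every connected affine algebraic manifold with a nontrivial algebraic action of the additive group $(\C,+)$ admits a regular function without critical points.
\end{theorem}

\section{Proof of Theorems \ref{th:main2} and \ref{th:additive}}\label{sec:proofs}

Let $n\ge2$. We write $z=(x,t)\in\C^{n-1}\times\C$ and set $H=\{t=0\}$. We identify $H$ with $\C^{n-1}$ and with its own tangent spaces. Let us call a polynomial map $\phi\colon\C^n\to\C^n$ {\em admissible} if it fixes every point of $H$ and
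\begin{equation}\label{eq:admissible}
	\phi(z)\in H \quad\text{and}\quad d\phi_z(\C^n)=H
	\qquad\text{whenever } \det d\phi_z=0 .
\end{equation}
By the chain rule, a composition of admissible maps is admissible. The following theorem is our algebraic substitute for Fatou--Bieberbach maps.

\begin{theorem}\label{th:avoid}
Let $L=L'\times\Delta$, where $L'\subset\C^{n-1}$ is a compact convex set and $\Delta\subset\C$ is a closed disc centered at $0$. Let $\Sigma\subset\C^n$ be a closed algebraic subvariety of dimension at most $n-2$ which does not meet $L\cup H$. Then the identity map is a uniform limit on $L$ of admissible maps $\phi$ satisfying $\phi(\C^n)\cap\Sigma=\varnothing$.
\end{theorem}

The proof uses two standard facts.
\begin{itemize}
\item[(i)] Suppose that polynomial maps $m_1,\ldots,m_k\colon\C^n\to\C^r$ span $\C^r$ at every point of a compact convex set $C$. Then every holomorphic map from a neighborhood of $C$ to $\C^r$ is a uniform limit, near $C$, of maps $\sum p_jm_j$ with polynomial coefficients $p_j$. This follows from Cartan's Theorem B and the Oka--Weil theorem.
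\item[(ii)] Suppose that $V$ lies in the Lie algebra generated by a family of complete holomorphic vector fields, and that its flow exists on a compact set $C$ for times $0\le s\le T$. Then its time $T$ map is a uniform limit on $C$ of compositions of flow maps of fields from the family (see \cite{AL} and \cite[\S 4.8]{Fbook}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:avoid}]
Let $W=\{(v,1):v\in\C^{n-1}\}$. For $w=(v,1)\in W$, let $\pi_w(x,t)=x-tv$ be the projection onto $H$ in the direction $w$. Let $\Sigma_w\subset\C^{n-1}$ be the Zariski closure of the constructible set $\pi_w(\Sigma)$, which is also its Euclidean closure, and let $I_w$ be the ideal of polynomials vanishing on $\Sigma_w$. Given a polynomial $h$ on $\C^{n-1}$, set
\begin{equation}\label{eq:sigma}
	\sigma_{w,h}(z)=z+\bigl(h(\pi_w z)^2-1\bigr)\,t\,w .
\end{equation}
In the linear coordinates $(y,t)$ with $y=\pi_wz$, this is the map $(y,t)\mapsto(y,h(y)^2t)$. It is critical exactly where $h(y)=0$. At such points its value lies in $H$ and its differential is $(dy,0)$. Hence $\sigma_{w,h}$ is admissible. Since $\pi_w\circ\sigma_{w,h}=\pi_w$, a point $z$ with $\sigma_{w,h}(z)\in\Sigma$ must satisfy $\pi_wz\in\Sigma_w$. As $\Sigma\cap H=\varnothing$, it follows that
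\begin{align}
	h\in I_w\ &\Longrightarrow\ \sigma_{w,h}^{-1}(\Sigma)=\varnothing, \label{eq:omit}\\
	h\in 1+I_w\ &\Longrightarrow\ \sigma_{w,h}^{-1}(\Sigma)\subset\Sigma. \label{eq:keep}
\end{align}
For $0<\delta<1$, the contraction $\kappa_\delta(x,t)=(x,\delta t)$ is admissible as well. Put $L_\delta=\kappa_\delta(L)$. We first prove the theorem for a sufficiently thin set $L_\delta$, using \eqref{eq:omit}. We then expand $L_\delta$ back to $L$, using \eqref{eq:keep}.

\smallskip
{\em Step 1: Good directions.}
Let $\overline\Sigma$ be the closure of $\Sigma$ in $\CP^n$. Call a pair $(z,u)\in\C^n\times(\C^n\setminus\{0\})$ {\em free} if the projective line through $z$ in the direction $u$ misses $\overline\Sigma$. This is an open condition. If $w\in W$ and $(z,w)$ is free, then all nearby parallel lines miss $\Sigma$, so $\pi_wz\notin\Sigma_w$. For a fixed point $z\notin\Sigma$, the directions which are not free form the image of $\overline\Sigma$ under the projection from $z$. This is a proper subvariety of $\CP^{n-1}$. Therefore
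\begin{equation}\label{eq:good}
\begin{gathered}
	\text{for every $z\notin\Sigma$ there are linearly independent $w_1,\ldots,w_n\in W$}\\
	\text{such that $\pi_{w_j}z\notin\Sigma_{w_j}$ for $j=1,\ldots,n$.}
\end{gathered}
\end{equation}

\smallskip
{\em Step 2: A thin set.}
The part of $\overline\Sigma$ at infinity has dimension at most $n-3$, whereas the directions in $H$ form a space $\CP^{n-2}$. So there is a vector $0\ne u\in H$ whose point at infinity is not in $\overline\Sigma$. Since $\Sigma\cap H=\varnothing$, the pair $(z,u)$ is free for every $z\in H$. Let $e_n=(0,1)\in\C^{n-1}\times\C$. By openness and the compactness of $L'$, there are $\zeta\ne0$ and $\delta\in(0,1)$ such that $(z,u+\zeta e_n)$ is free for all $z\in L_\delta$. Fix this $\delta$ and put $w=\zeta^{-1}u+e_n\in W$. The compact convex set $\pi_w(L_\delta)$ is disjoint from $\Sigma_w$. By (i), applied to generators of $I_w$, there are polynomials $h\in I_w$ arbitrarily close to $1$ on $\pi_w(L_\delta)$. In view of \eqref{eq:omit}, we have shown that
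\begin{equation}\label{eq:thin}
	\text{the identity is a uniform limit on $L_\delta$ of admissible maps omitting $\Sigma$.}
\end{equation}

\smallskip
{\em Step 3: A Lie algebra.}
Let $\Scal$ be the semigroup of admissible maps $\psi$ with $\psi^{-1}(\Sigma)\subset\Sigma$. Its closure $\overline\Scal$ in the space of entire maps $\C^n\to\C^n$ is also a semigroup. For $w\in W$ and $g\in I_w$, consider the complete vector field
\[
	V_{w,g}(z)=t\,g(\pi_wz)\,w .
\]
In the coordinates $(y,t)$ used above, its flow is $(y,t)\mapsto(y,e^{sg(y)}t)$. This map is the limit of the maps $\sigma_{w,h_k}$, where
\[
	h_k=\sum_{j=0}^k\frac{(sg/2)^j}{j!}\in 1+I_w .
\]
By \eqref{eq:keep}, the flow lies in $\overline\Scal$ for every $s\in\C$. Let $\ggot$ be the Lie algebra generated by all the fields $V_{w,g}$. We claim that
\begin{equation}\label{eq:Euler}
	\text{the field $t\,\partial_t$ is a uniform limit of fields from $\ggot$ on a neighborhood of $L$.}
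\end{equation}

Put $\omega=dx_1\wedge\cdots\wedge dx_{n-1}\wedge dt$ and $\mu=\omega/t$. The contraction $V\mapsto\iota_V\mu$ identifies holomorphic vector fields divisible by $t$ with holomorphic $(n-1)$-forms. If the forms converge uniformly on a compact set, then so do the fields. The form
\[
	\iota_{V_{w,g}}\mu=(g\circ\pi_w)\,\iota_w\omega
\]
is closed, because $g\circ\pi_w$ is constant in the direction $w$. Thus the fields $V_{w,g}$ preserve $\mu$. For $V_i=V_{w_i,g_i}$ $(i=1,2)$, Cartan's formula gives
\begin{equation}\label{eq:bracket}
	\iota_{[V_1,V_2]}\mu=d(\iota_{V_1}\iota_{V_2}\mu)
	=d\Bigl(t\,(g_1\circ\pi_{w_1})(g_2\circ\pi_{w_2})\,\iota_{w_1}\iota_{w_2}\omega\Bigr).
\end{equation}
Let $M$ be the $\C[z]$-module of $(n-2)$-forms generated by the forms
\[
	(g_1\circ\pi_{w_1})(g_2\circ\pi_{w_2})\,\iota_{w_1}\iota_{w_2}\omega,
	\qquad w_1\ne w_2\in W,\quad g_i\in I_{w_i}.
\]
If $w_1\ne w_2$, then the components of $\pi_{w_1}$ and $\pi_{w_2}$ together span all linear functions on $\C^n$. Hence the products $(a_1\circ\pi_{w_1})(a_2\circ\pi_{w_2})$, where $a_1,a_2$ are polynomials, span $\C[z]$. Replacing $g_i$ by $a_ig_i$ in \eqref{eq:bracket} and taking sums, we see that
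\begin{equation}\label{eq:module}
	\text{for every $m\in M$ there is $V\in\ggot$ with $\iota_V\mu=d(tm)$.}
\end{equation}
If $w_1,\ldots,w_n$ is a basis of $\C^n$, then the forms $\iota_{w_i}\iota_{w_j}\omega$ with $i<j$ are a basis of the space of constant $(n-2)$-forms. By \eqref{eq:good}, the values of $M$ therefore span this space at every point outside $\Sigma$. Fact (i) now shows that every polynomial $(n-2)$-form is a uniform limit of elements of $M$ near $L$.

It remains to account for the normal derivative of $t\,\partial_t$ along $H$. Applying \eqref{eq:good} to the points $(x,0)\notin\Sigma$, we find that $\bigcap_{w\in W}\Sigma_w=\varnothing$. The Nullstellensatz gives finitely many $w_j\in W$ and $g_j\in I_{w_j}$ with $\sum_jg_j=1$. Set $V_0=\sum_jV_{w_j,g_j}\in\ggot$ and
\[
	\alpha=\iota_{(t\partial_t-V_0)}\mu
	=\iota_{e_n}\omega-\sum_j(g_j\circ\pi_{w_j})\,\iota_{w_j}\omega .
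\]
This is a closed polynomial form. All the forms $\iota_w\omega$ with $w\in W$ have the same pullback to $H$, so the pullback of $\alpha$ to $H$ is zero. Write
\[
	\alpha=a(x,t)\,dx_1\wedge\cdots\wedge dx_{n-1}+dt\wedge\beta(x,t),
\]
where $\beta$ does not involve $dt$. Then $a(x,0)=0$, and $d\alpha=0$ means that $d_x\beta=\partial_ta\,dx_1\wedge\cdots\wedge dx_{n-1}$. Consequently
\[
	\alpha=d\int_0^t\beta(x,s)\,ds=d(t\beta_1)
\]
for a polynomial $(n-2)$-form $\beta_1$. Choose $m_k\in M$ converging to $\beta_1$ near $L$, and use \eqref{eq:module} to find $V_k\in\ggot$ with $\iota_{V_k}\mu=d(tm_k)$. By the Cauchy estimates, $V_0+V_k$ converges to $t\,\partial_t$ near $L$. This proves \eqref{eq:Euler}.

\smallskip
{\em Step 4: Conclusion.}
The trajectories of $t\,\partial_t$ starting in $L_\delta$ stay in $L$ for $0\le s\le\log(1/\delta)$, and the flow at the final time is $\kappa_\delta^{-1}$. By \eqref{eq:Euler}, the continuous dependence of flows on vector fields, and (ii), there is a map $\psi\in\Scal$ as close to $\kappa_\delta^{-1}$ on $L_\delta$ as we wish. Having fixed $\psi$, we use \eqref{eq:thin} to choose an admissible map $\sigma$ which omits $\Sigma$ and is so close to the identity on $L_\delta$ that $\psi\circ\sigma$ is close to $\psi$ there. The map
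\[
	\phi=\psi\circ\sigma\circ\kappa_\delta
\]
is admissible and close to the identity on $L$. It omits $\Sigma$, since $\psi^{-1}(\Sigma)\subset\Sigma$ and $\sigma$ omits $\Sigma$.
\end{proof}

We next recall the algebraic approximation theorem which will provide the map $P$. Manifolds of class $\Acal_0$ are algebraically subelliptic by Gromov's localization lemma \cite[\S 3.5.B]{Gromov}. The following is thus a special case of Forstneri\v c's theorem \cite[Theorem 3.1]{F2006}, in the version with interpolation (see \cite[Theorem 6.15.1]{Fbook} and \cite[\S 6]{Fsurvey}).

\begin{theorem}\label{th:algebraic}
Let $\wh Y$ be of class $\Acal_0$ and let $L\subset\C^n$ be a compact convex set. Let $f_s$ $(s\in[0,1])$ be a homotopy of holomorphic maps from a neighborhood of $L$ to $\wh Y$ which is fixed on $H$, and assume that $f_0$ is the restriction of a morphism $P_0\colon\C^n\to\wh Y$. Then $f_1$ is a uniform limit on $L$ of morphisms $P\colon\C^n\to\wh Y$ with $P|_H=P_0|_H$.
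\end{theorem}

For $\wh Y=\C^q$, which is the only case needed for Theorem \ref{th:main1}, this amounts to approximating $(f_1-P_0)/t$ by polynomials.

In the two lemmas below we keep the following notation:
\begin{itemize}
\item $Y=\wh Y\setminus Z$ is a manifold of class $\Acal$ and of dimension $q<n$;
\item $\Lambda\colon\C^{n-1}\to Y$ is an algebraic submersion;
\item for a morphism $P\colon\C^n\to\wh Y$, we denote by $\Sigma(P)$ the closed algebraic set
\[
	\Sigma(P)=\{z\in\C^n: P(z)\in Z\ \text{ or }\ \mathrm{rank}\,dP_z<q\}.
\]
\end{itemize}

\begin{lemma}\label{lem:hyperplane}
Let $F\colon\C^n\to Y$ be a holomorphic submersion and let $K\subset\C^n$ be compact. After an affine change of coordinates, there is a set $L=L'\times\Delta\supset K$ as in Theorem \ref{th:avoid} and an open convex set $\Omega\subset\C^{n-1}$ containing $L'$ with the following property. The map $F$ is a uniform limit on $K$ of holomorphic submersions $F_1\colon\Omega\times\C\to Y$ such that $F_1(\cdot,0)$ is the restriction of an algebraic submersion $\C^{n-1}\to Y$.
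\end{lemma}

\begin{lemma}\label{lem:generic}
Let $P\colon\C^n\to\wh Y$ be a morphism whose restriction to $H$ is a submersion into $Y$. Then $P$ is a limit, uniformly on compacts, of morphisms $\wt P\colon\C^n\to\wh Y$ such that $\wt P|_H=P|_H$ and $\dim\Sigma(\wt P)\le n-2$.
\end{lemma}

We postpone their proofs and first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{th:main2}]
Let $F\colon\C^n\to Y$ be a holomorphic submersion and let $K\subset\C^n$ be compact. Lemma \ref{lem:hyperplane} provides a set $L\supset K$ and a submersion $F_1$ close to $F$ on $K$. Consider the homotopy
\[
	f_s(x,t)=F_1(x,st),\qquad s\in[0,1].
\]
It is fixed on $H$, and $f_0$ extends to a morphism on $\C^n$. By Theorem \ref{th:algebraic}, we can approximate $f_1=F_1$ on a compact convex neighborhood of $L$ by a morphism $P\colon\C^n\to\wh Y$ such that $P|_H$ is a submersion into $Y$. By Lemma \ref{lem:generic}, we may also assume that $\Sigma=\Sigma(P)$ has dimension at most $n-2$. This set is disjoint from $H$. It is disjoint from $L$ if the approximation is close enough, because $F_1$ is a submersion with values in $Y$.

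Theorem \ref{th:avoid} now gives an admissible map $\phi\colon\C^n\to\C^n\setminus\Sigma$ close to the identity on $L$. The morphism $Q=P\circ\phi$ takes values in $Y$ and approximates $F$ on $K$. Let $z\in\C^n$. If $d\phi_z$ is invertible, then $dQ_z$ is surjective because $\phi(z)\notin\Sigma$. Otherwise, \eqref{eq:admissible} shows that $\phi(z)\in H$ and
\[
	dQ_z(\C^n)=dP_{\phi(z)}(H)=T_{Q(z)}Y,
\]
because $P|_H$ is a submersion. Hence $Q$ is an algebraic submersion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hyperplane}]
Since $q<n$, we can choose linear coordinates $(x,t)$ such that $t$ does not vanish identically on the kernel of $dF_0$. The partial differential $\partial_xF$ then has rank $q$ at the origin, and hence on a dense open subset of $\C^n$. The image of $\Lambda$ is a dense Zariski open subset of $Y$. As $F$ is an open map, $F^{-1}(\Lambda(\C^{n-1}))$ is also open and dense in $\C^n$.

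Choose a compact convex set $L'\subset\C^{n-1}$ and a closed disc $D\subset\C$ with $K\subset L'\times D$. Pick a point lying in both of the dense open sets just described whose $t$-coordinate is not in $D$, and move it to the origin by a translation. After also translating the source of $\Lambda$, we have
\[
	D=\{|t-t_0|\le r\}\ \text{with}\ r<|t_0|,\qquad
	\mathrm{rank}\,\partial_xF(0)=q,\qquad F(0)=\Lambda(0).
\]
Let $\Delta$ be a closed disc centered at $0$ which contains $D$, and let $\Omega$ be a bounded open convex neighborhood of $L'$.

The maps $F(\cdot,0)$ and $\Lambda$ are germs of submersions at $0\in\C^{n-1}$ with the same value. By the rank theorem, there is a germ of a biholomorphism $\theta$ of $(\C^{n-1},0)$ such that $F(\theta(x),0)=\Lambda(x)$. Put $A=d\theta_0$. For small $\eta>0$, the map
\[
	\gamma(x)=\eta^{-1}A^{-1}\theta(\eta x)
\]
is defined and locally biholomorphic on $\Omega$, and it tends to the identity there as $\eta\to0$. Choose a matrix $B$ with $e^B=\eta A$. For $k\ge1$ let $p(t)=(1-t/t_0)^k$, and define
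\[
	F_1(x,t)=F\bigl(e^{p(t)B}\gamma(x),\,t\bigr),\qquad (x,t)\in\Omega\times\C .
\]
This is the composition of $F$ with a locally biholomorphic map, so it is a submersion. Since $p(0)=1$, we have
\[
	F_1(x,0)=F(\theta(\eta x),0)=\Lambda(\eta x).
\]
Finally, $p\to0$ uniformly on $D$ as $k\to\infty$. Choosing first $\eta$ small and then $k$ large makes $F_1$ arbitrarily close to $F$ on $L'\times D\supset K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
We perturb $P$ in one affine chart at a time, as in \cite{F2004}. Let $U\cong\C^q$ be a Zariski open subset of $\wh Y$. It suffices to approximate $P$ by morphisms $\wt P$ which agree with $P$ on $H$ and have the following property:
\begin{equation}\label{eq:chart}
\begin{gathered}
	\text{every irreducible hypersurface $T\subset\Sigma(\wt P)$ satisfies}\\
	T\subset\Sigma(P),\qquad \wt P|_T=P|_T,\qquad P(T)\cap U=\varnothing .
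\end{gathered}
\end{equation}
Indeed, apply this successively to finitely many charts covering $\wh Y$. A hypersurface contained in the set $\Sigma$ of the final map would have its image outside all the charts, which is impossible.

If $P^{-1}(U)$ is empty, take $\wt P=P$. Otherwise $P^{-1}(U)$ is a nonempty affine open subset of $\C^n$, so it equals $\{D\ne0\}$ for a polynomial $D$. On this set we regard $P$ as a map to $\C^q$. We claim that for large $m$, the map
\[
	S(z,\xi)=P(z)+D(z)^m\xi,\qquad D(z)\ne0,\quad \xi\in\C^q,
\]
extends to a morphism $S\colon\C^n\times\C^q\to\wh Y$ with $S(z,\xi)=P(z)$ when $D(z)=0$.

This is Gromov's localization argument \cite[\S 3.5.B]{Gromov}, and it goes as follows. Let $V\subset\wh Y$ be an affine open set meeting $P(\C^n)$, and let $R$ be the ring of regular functions on the affine manifold $P^{-1}(V)$. The set $U\cap V$ is affine, so it equals $\{b\ne0\}\subset\C^q$ for a polynomial $b$. The components of $P$ and the function $1/b(P)$ belong to $R[1/D]$. A regular function $y$ on $V$ has the form $a/b^e$ on $U\cap V$, where $a$ is a polynomial. Expanding $a$ and $b$ at $P(z)$, we obtain for all large $m$ that
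\[
	y\circ S=\frac{y\circ P+Dr'}{(1+Dr)^e}\qquad\text{with } r,r'\in R[\xi].
\]
The right hand side is regular near the set $\{D=0\}$ in $P^{-1}(V)\times\C^q$, and it equals $y\circ P$ on this set. The claim follows by applying this to finitely many sets $V$ covering $P(\C^n)$ and to finitely many generators of their coordinate rings.

For an affine map $A\colon\C^n\to\C^q$, define the morphism
\[
	P_A(z)=S\bigl(z,\,t\,D(z)^2A(z)\bigr).
\]
It agrees with $P$ on $H$, has the same $1$-jet as $P$ at the points of $\{D=0\}$, and tends to $P$ as $A\to0$. If $tD(z)\ne0$, then the map sending $A$ to the $1$-jet of $P_A$ at $z$ is an affine bijection onto $\C^q\times\mathrm{Hom}(\C^n,\C^q)$. The jets with value in $Z$ or with rank less than $q$ form a subvariety of codimension at least $\min\{2,n-q+1\}=2$. Hence the pairs $(z,A)$ with $tD(z)\ne0$ and $z\in\Sigma(P_A)$ form a set of codimension at least two. For a generic $A$, which can be taken arbitrarily small, we conclude that
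\[
	\dim\bigl(\Sigma(P_A)\cap\{tD\ne0\}\bigr)\le n-2 .
\]
Since $\Sigma(P_A)\cap H=\varnothing$, every irreducible hypersurface in $\Sigma(P_A)$ lies in $\{D=0\}$. Thus $\wt P=P_A$ satisfies \eqref{eq:chart}.
\end{proof}

\begin{remark}
Example \ref{ex:punctured} does not cover the case $n=q+1$. There, Theorem \ref{th:main2} asks for a locally biholomorphic polynomial map $\C^q\to\C^q$ which omits a point. For $q\ge3$, such a map can be obtained from the counterexample to the Jacobian conjecture announced by Alp\"oge in July 2026. In the geometric description recalled in \cite{vDdB}, that map $\C^3\to\C^3$ arises from the multiplication $\CP^1\times\CP^2\to\CP^3$ of binary forms by removing the ramification divisor and the preimage of a plane. It therefore omits the cubes of linear forms, and for $q>3$ one takes its product with an identity map. We do not know whether every holomorphic submersion $\C^3\to\C^2_*$ is a limit of polynomial ones.
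\end{remark}

\begin{proof}[Proof of Theorem \ref{th:additive}]
Let $X$ be the given manifold and $n=\dim X$. If $n=1$, then $X\cong\C$ and there is nothing to prove, so assume that $n\ge2$. Denote the action by $(s,z)\mapsto s\cdot z$, its locally nilpotent derivation by $\partial$, and the ring of invariant regular functions by $R=\ker\partial$. Since $\partial\ne0$, there is a regular function $\tau$ such that $p=\partial\tau$ is a nonzero element of $R$. Put
\[
	X_p=\{p\ne0\},\qquad t=\tau/p,\qquad B=\{z\in X_p:t(z)=0\},\qquad \pi(z)=(-t(z))\cdot z .
\]
Then $(\pi,t)\colon X_p\to B\times\C$ is an isomorphism which turns the action into translation in $t$. The ring of regular functions on $B$ is $R[1/p]$. In particular, $R$ separates the points of $B$.

Embed $X$ in an affine space, and let $c$ be the restriction to $X$ of a generic polynomial of degree at most three. The differentials of such polynomials can be prescribed arbitrarily at any two distinct points. A dimension count therefore shows that
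\begin{itemize}
\item $\Crit(c)$ is a finite subset of $X_p\setminus B$;
\item $\Crit(c|_B)$ is finite;
\item $\pi(\Crit(c))\cap\Crit(c|_B)=\varnothing$.
\end{itemize}
For the last statement, note that the vanishing of $dc$ at a point $z\in X_p\setminus B$ and of $d(c|_B)$ at $\pi(z)$ imposes $2n-1$ independent linear conditions on $c$, and $2n-1>n$.

Since $R$ separates the points of $B$ and $p$ has no zeros on $B$, there is a function $h\in1+p^3R$ with $h=0$ on $\pi(\Crit(c))$ and $h=1$ on $\Crit(c|_B)$. The function $a=(h^2-1)\tau/p$ is regular on $X$ and divisible by $p^2$. Define a morphism $\sigma\colon X\to X$ by $\sigma(z)=a(z)\cdot z$. It agrees with the identity to first order at the points of $\{p=0\}$, and on $X_p\cong B\times\C$ it is given by
\[
	\sigma(b,t)=(b,h(b)^2t).
\]
We claim that $f=c\circ\sigma$ has no critical points. On $\{p=0\}$ we have $df=dc\ne0$. At a point $(b,t)$ with $h(b)\ne0$, the map $\sigma$ is locally biholomorphic, and $\sigma(b,t)\notin\Crit(c)$ because $b\notin\pi(\Crit(c))$. At a point $(b,t)$ with $h(b)=0$, we have $\sigma(b,t)=(b,0)$, and the image of $d\sigma$ is the tangent space of $B$. Since $b\notin\Crit(c|_B)$, it follows that $df\ne0$ at this point too.
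\end{proof}

\end{document}
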